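\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\n}[1]{\| #1 \|}
\newcommand{\la}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\title{On Base Change and Products of Adic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine the extensions $L/K$ of complete valuation fields along which every adic space over $K$ has a base change in the category of adic spaces. They are the subextensions of completions of divisorial extensions. Thus base change from $\Q_p$ to $\Cp$ always exists. On the other hand, we construct a stably uniform affinoid space over $\Cp$ with no base change to the spherical completion. Over every $K$, we also construct an affinoid space $X$ which remains stably uniform under all extensions of $K$, and for which $X \times_K X$ does not exist.
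\end{abstract}

\tableofcontents

\section{Introduction}

We fix a field $K$ complete with respect to a non-trivial valuation of height $1$. An {\it extension} $L/K$ is a complete valuation field of height $1$ whose valuation extends that of $K$. Adic spaces are those of \cite{Hub2}, so their structure presheaves are sheaves. A Banach $K$-algebra is called {\it sheafy} if its adic spectrum is an adic space, and {\it stably uniform} if the power-bounded elements form a bounded set in each of its rational localisations. For adic spaces $X$ and $Y$ over $K$, we say that $X \times_K Y$ {\it exists} if the fibre product over $\Spa(K,O_K)$ exists in the category of adic spaces. When $Y = \Spa(L,O_L)$, we write $X_L$ for it.

\vspace{0.2in}
Extension of the base field and products are used constantly in analytic geometry. The basic results which provide them for adic spaces are the following.

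\begin{thm}[\cite{Hub3} Proposition 1.2.2, \cite{Wed} Theorem 8.56]
\label{Huber}
If $X$ is locally of finite type over $K$ and $Y$ is locally the adic spectrum of a strongly Noetherian Tate ring, then $X \times_K Y$ exists.
\end{thm}

\begin{thm}[\cite{Sch} Proposition 6.18]
\label{Scholze}
If $X$ and $Y$ are perfectoid spaces over a perfectoid field $K$, then $X \times_K Y$ exists.
\end{thm}

\begin{thm}[\cite{BV} Theorem 7, \cite{Mih}]
\label{stably uniform}
A stably uniform Banach $K$-algebra is sheafy.
\end{thm}

Theorem \ref{Huber} and Theorem \ref{Scholze} rest on classes of sheafy rings which are closed under the relevant completed tensor products. Theorem \ref{stably uniform} yields further classes, such as the sousperfectoid rings of Hansen and Kedlaya (\cite{SW} \S 6.3). The effect of a field extension on the uniformity of a single algebra is studied in \cite{KL} \S 2.8 and in \cite{TZ}, but a field extension also creates new rational subsets, and the sheaf condition involves all of them. In general one avoids the difficulty by enlarging the category, to pre-adic spaces (\cite{SW}) or to derived spaces (\cite{BK}). This leaves two questions on adic spaces themselves.

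\begin{qst}
\label{question 1}
For which extensions $L/K$ does $X_L$ exist for every adic space $X$ over $K$?
\end{qst}

\begin{qst}
\label{question 2}
Do base changes and products exist at least for stably uniform affinoid spaces?
\end{qst}

As far as we know, neither has been answered. A non-sheafy tensor product would not be enough to disprove existence, because the functor defined on adic spaces by a non-sheafy ring can still be representable. For the ring in \cite{BV} \S 4.1, it is represented by an annulus.

\vspace{0.2in}
We answer Question \ref{question 1} completely in Theorem \ref{main}. A valued field over $K$ is called divisorial if each of its finitely generated subextensions has the same transcendence degree as its residue extension. We prove that {\it $X_L$ exists for every $X$ if and only if $L$ embeds over $K$ into the completion of a divisorial valued field}, and that this is also equivalent to the preservation of the sheaf condition by $\ho_K L$. For example, the condition holds for $\Cp/\Q_p$, and fails as soon as $|L^{\times}|/|K^{\times}|$ is not a torsion group. The answer to Question \ref{question 2} is negative for both operations. Theorem \ref{uniform base change} gives a stably uniform affinoid space over $\Q_p$, and one over $\Cp$, with no base change to any spherically complete algebraically closed field. In particular, stable uniformity is not preserved by extensions of an algebraically closed base field. Theorem \ref{product} gives, over an arbitrary $K$, an affinoid space $X$ such that every $X_L$ exists and is stably uniform, while $X \times_K X$ does not exist. We do not determine exactly which $L$ admit base changes of all stably uniform spaces.

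\vspace{0.2in}
Several ingredients have precedents. Elements which are small on both members of a Laurent covering occur in Rost's example (\cite{Hub2} \S 1) and in \cite{BV}. The use of infinitely many factors to obtain a cocycle which glues in each factor, with unbounded norms, is a technique of \cite{Mih}. The closest non-existence result that we know is that of Fu and Sun \cite{FS}, who show that a finite quotient of an adic space need not be adic by means of an obstruction which persists in every neighbourhood of a point. Our affirmative result combines the flattening theorem of \cite{RG} with transversality of Banach modules and Koszul complexes, for which see \cite{BBK} and \cite{BK}.

\section{Preliminaries}

We fix a $\varpi \in K$ with $0 < |\varpi| < 1$. We write $\Gamma_K \subset (0,\infty)$ for the divisible hull of $|K^{\times}|$. A hat on an $O_K$-module denotes the $\varpi$-adic completion.

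\subsection{Banach Modules}

Norms are non-Archimedean. Banach algebras are commutative, and satisfy $\n{ab} \leq \n{a} \n{b}$ and $\n{1} \leq 1$. Homomorphisms are bounded, and are called {\it submetric} if their operator norm is at most $1$. A complex of Banach spaces is {\it exact} if it is exact as a complex of vector spaces. Its differentials are then strict by the open mapping theorem. We denote by $c_0(M_n)$ the space of null sequences in Banach spaces $M_n$ with the supremum norm, and put $M_L := M \ho_K L$. The completed tensor product over a field commutes with $c_0$, and preserves quotient norms and isometric embeddings (\cite{Gru} \S 3). In particular, $M \to M_L$ is isometric.

\begin{dfn}
A Banach module $N$ over a Banach $K$-algebra $R$ is said to be {\it flat} if $N \ho_R (\cdot)$ preserves short exact sequences of Banach $R$-modules.
\end{dfn}

\begin{lmm}
\label{flat lattice}
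Let $R_0$ be a torsion-free $O_K$-algebra, and $N_0$ a flat $R_0$-module. Then $N := \widehat{N}_0[1/\varpi]$ is a flat Banach module over $R := \widehat{R}_0[1/\varpi]$. In particular, every Banach $K$-vector space is flat.
\end{lmm}

\begin{proof}
Let $M$ be a Banach $R$-module, and $M_0$ an open bounded $R_0$-submodule. We have $M \ho_R N = (M_0 \otimes_{R_0} N_0)^{\wedge}[1/\varpi]$, because both sides represent bounded $R$-bilinear maps. Given an exact sequence $0 \to M' \to M \to M'' \to 0$, put $M'_0 := M' \cap M_0$, and let $M''_0$ be the image of $M_0$, which is open and bounded. The sequence $0 \to M'_0 \otimes N_0 \to M_0 \otimes N_0 \to M''_0 \otimes N_0 \to 0$ is exact and its terms are torsion-free. Hence it stays exact after completion.
\end{proof}

\begin{lmm}
\label{flat complex}
If $N^{\bullet}$ is a bounded exact complex of flat Banach $R$-modules, then $M \ho_R N^{\bullet}$ is exact for every Banach $R$-module $M$.
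\end{lmm}

\begin{proof}
Take a resolution $F_{\bullet} \to M$ by completed direct sums of copies of $R$. Each $F_i \ho_R N^{\bullet}$ is exact by strictness, and each $F_{\bullet} \ho_R N^j$ resolves $M \ho_R N^j$ by flatness. So the total complex is exact and quasi-isomorphic to $M \ho_R N^{\bullet}$.
\end{proof}

\subsection{Rational Localisations}
\label{Rational Localisations}

Let $A$ be a Banach $K$-algebra. We put $\Spa A := \Spa(A,A^{\circ})$, and denote the Berkovich spectrum by $\M(A)$. It is non-empty if $A \neq 0$, it detects units, and it computes the spectral radius (\cite{Ber} \S 1.2, \S 1.3). A {\it rational datum} in $A$ is a tuple $(f,g) = (f_1,\ldots,f_r,g)$ such that $f_1$ is a power of $\varpi$. Every rational subset is of the form $\{ |f_1|, \ldots, |f_r| \leq |g| \}$ for such a datum. Its ring $A \la{f/g}$ is the quotient of $A \la{S_1,\ldots,S_r}$ by the closure of the ideal $(gS_i - f_i)_i$, and we give it the quotient norm. A composite of rational localisations is a rational localisation (\cite{Hub2} Lemma 1.5).

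For a rational localisation $R$ of $A$ and an $h \in R$, we call
\[
  \check{C}(R,h) := \left( 0 \to R \to R \la{h} \times R \la{1/h} \to R \la{h,1/h} \to 0 \right)
\]
a {\it Laurent complex of $A$}. The map to $R \la{h,1/h}$ is always surjective, and an element of its kernel is called a {\it cocycle}.

\begin{prp}[\cite{KL} Proposition 2.4.21, Theorem 2.4.23]
\label{criterion}
Let $A^{+} \subset A$ be a ring of integral elements. The structure presheaf of $\Spa(A,A^{+})$ is a sheaf if and only if every Laurent complex of $A$ is exact. In this case the augmented \v{C}ech complex of every finite rational covering is exact.
\end{prp}

Thus the sheaf condition does not depend on $A^{+}$. If $R \to D$ is a homomorphism to a sheafy Banach algebra, then a cocycle of $\check{C}(R,h)$ glues to a unique element of $D$, which we call its {\it image} in $D$. Affinoid algebras in the sense of Tate are sheafy, and the reduced ones are stably uniform (\cite{BGR} 8.2.1/1, 7.3.2/10, 6.2.4/1).

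\begin{lmm}
\label{approximation}
Let $A_1 \subset A$ be a dense $K$-subalgebra. Every rational subset of $\Spa A$ is defined by a rational datum in $A_1$. Every Laurent complex of $A$ is isomorphic to $\check{C}(A \la{f/g},h)$ with $(f,g)$ in $A_1$ and $h$ in the image of $A_1[1/g]$.
\end{lmm}

\begin{proof}
A rational subset, and hence its ring, is unchanged by a small perturbation of the defining functions (\cite{Hub1} Lemma 3.10). The image of $A_1[1/g]$ is dense in $A \la{f/g}$.
\end{proof}

The ring of an affinoid adic space over $K$ is a complete Tate ring, and so admits a Banach $K$-algebra norm. Morphisms to an affinoid space are given by homomorphisms to the global sections (\cite{Hub2} Proposition 2.1). Therefore a fibre product of affinoid spaces over $K$ exists whenever the completed tensor product is sheafy. As for schemes, fibre products restrict to open subspaces of the factors, and glue along open coverings of the factors.

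\subsection{Valuation Fields}

The {\it Gauss extension} of $L$ in variables $(u_i)_{i \in I}$ is the completion of $L(u_i \mid i \in I)$ for the Gauss valuation of radius $1$. We denote the residue field of a valued field $F$ by $\widetilde{F}$.

\begin{dfn}
A valued field $\Omega$ of height $1$ over $K$, not necessarily complete, is said to be {\it divisorial} if $\trdeg(\widetilde{F}/\widetilde{K}) = \trdeg(F/K)$ for every subfield $F \subset \Omega$ finitely generated over $K$. An extension $L/K$ is said to be {\it subdivisorial} if $L$ embeds isometrically over $K$ into the completion of a divisorial valued field.
\end{dfn}

The inequality $\leq$ holds at each step of any tower. Hence the equality for a finitely generated $F$ implies that $F$ is divisorial. We will compare the definition with the following condition on $L/K$.
\begin{itemize}
\item[(D)] For all $m$ and $l_1,\ldots,l_m \in L$, the subfield $K(l_1 + u_1, \ldots, l_m + u_m)$ of the Gauss extension of $L$ in $u_1,\ldots,u_m$ is divisorial over $K$.
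\end{itemize}
An $l \in L$ is said to be {\it of type $4$ over $K$} if $\inf_{a \in \overline{K}} |l - a|$ is positive and is not attained, where $\overline{K} \subset \overline{L}$ are algebraic closures.

\begin{lmm}
\label{dichotomy}
If {\rm (D)} holds, then $L/K$ is subdivisorial. If {\rm (D)} fails, then there are $m \geq 0$ and $l_1,\ldots,l_m \in L$ with the following property. Let $L'$ be the Gauss extension of $L$ in $u_1,\ldots,u_m$, and $K' \subset L'$ the closure of $K(l_1 + u_1, \ldots, l_m + u_m)$. Then $\Gamma_{L'} \neq \Gamma_{K'}$, or $L'$ contains an element of type $4$ over $K'$.
\end{lmm}

\begin{proof}
Assume (D). In the Gauss extension of $L$ in variables $(u_l)_{l \in L}$, the subfield $K(l + u_l \mid l \in L)$ is divisorial. Its closure contains each $l \in L$, because $\varpi^k(\varpi^{-k}l + u_{\varpi^{-k}l})$ tends to $l$.

Assume that (D) fails. The elements $z_i := l_i + u_i$ are always algebraically independent. So there are $l_1,\ldots,l_{m+1}$ such that the residue extension of $K(z_1,\ldots,z_{m+1})/K(z_1,\ldots,z_m)$ is algebraic. Put $l := l_{m+1}$ and $z := z_{m+1}$, and suppose that neither conclusion holds. For $a \in \overline{K'}$, we have $|z - a| = \max \{ |l - a|, 1 \}$. Since $l$ is not of type $4$ over $K'$, this has a minimum at some $a$. Since $\Gamma_{L'} = \Gamma_{K'}$, the minimum is $|b|$ for some $b \in \overline{K'}$. By minimality, the residue class of $(z - a)/b$ does not lie in the residue field of $\overline{K'}$, and hence is transcendental over it. Algebraic extensions and completions do not change residual transcendence degrees, so this contradicts the choice of $l_1,\ldots,l_{m+1}$.
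\end{proof}

\section{Sequences of Banach Algebras}

In \S \ref{Wandering Sequences}, we attach a sequence of sheafy algebras to a given one without losing the sheaf condition, and deduce a criterion for the non-existence of a product. In \S \ref{Thin Annuli}, we construct sequences which satisfy the criterion.

\subsection{Wandering Sequences}
\label{Wandering Sequences}

Let $B \to C_n$ $(n \geq 1)$ be submetric homomorphisms of Banach $K$-algebras. We set
\[
  c(B;C_n) := \left\{ (b,(c_n)_n) \in B \times \textstyle\prod_n C_n \ \middle|\ \n{c_n - b}_{C_n} \to 0 \right\},
\]
which is a Banach $B$-algebra for the supremum norm. As a $B$-module, it is isometric to $B \oplus c_0(C_n)$. For each $k$, it is the direct product of $C_1, \ldots, C_k$ and the algebra $c(B;(C_n)_{n > k})$, which we call a {\it tail}. For a rational datum $(f,g)$ in $B$, we have an isometric identification
\begin{equation}
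\label{localisation}
  c(B;C_n) \la{f/g} = B \la{f/g} \oplus c_0(C_n \la{f/g}).
\end{equation}
Indeed, $c(B;C_n) \la{S} = B \la{S} \oplus c_0(C_n \la{S})$, and the closure of the ideal $(gS_i - f_i)_i$ decomposes accordingly.

\begin{dfn}
The sequence $(C_n)$ is said to be {\it wandering} over $B$ if there are factorisations $B \to O_n \to C_n$ into submetric homomorphisms such that the norm of $O_n$ is power-multiplicative, and the following holds for every rational datum $(f,g)$ in $B$: for all but finitely many $n$, the inequality $\max_i |f_i(x)| \leq |g(x)|$ holds either at every $x \in \M(O_n)$ or at none.
\end{dfn}

By Lemma \ref{approximation}, it suffices to test rational data in a dense subalgebra. The condition is automatic if each $O_n$ is an extension of $K$.

\begin{prp}
\label{wandering}
Let $(C_n)$ be wandering over $B$, and put $A := c(B;C_n)$.
\begin{itemize}
\item[(i)] If $B$ and all $C_n$ are sheafy, then so is $A$.
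\item[(ii)] If $B$ and all $C_n$ are stably uniform and the norms of the $C_n$ are power-multiplicative, then $A$ is stably uniform.
\end{itemize}
\end{prp}

\begin{proof}
Let $(f,g)$ be a rational datum in $B$. If the inequality holds nowhere on $\M(O_n)$, then $O_n \la{f/g}$ has empty spectrum, so that $C_n \la{f/g} = 0$. If it holds everywhere, then $g$ is a unit and $\n{f_i/g} \leq 1$ in $O_n$, and hence in $C_n$. The evaluation $S_i \mapsto f_i/g$ then shows that $C_n \to C_n \la{f/g}$ is an isometric isomorphism.

The elements with $c_n = b$ for almost all $n$ form a dense subalgebra of $A$. By Lemma \ref{approximation}, a given rational localisation or Laurent complex of $A$ therefore comes from $B$ after we pass to a tail. The finitely many factors removed in this way satisfy the conclusion by assumption. Passing to a further tail, we may assume that every $n$ falls into one of the two cases above for each of the finitely many rational data involved. Now (ii) follows from (\ref{localisation}). In (i), the Laurent complex is the direct sum of a Laurent complex of $B$ and the $c_0$-sum of complexes each of which is $0$, or $0 \to C_n = C_n \to 0 \to 0$, or $0 \to C_n \to C_n \times C_n \to C_n \to 0$. These have submetric contracting homotopies, so their $c_0$-sum is exact.
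\end{proof}

For a Banach $K$-algebra $A$, let $A^{\natural} := c(K;A,A,\ldots)$ be the algebra of sequences in $A$ converging to a constant. By Proposition \ref{wandering}, if $A$ is sheafy (resp.\ stably uniform), then so is $A^{\natural}$. For the latter, replace the norm of $A$ by the equivalent spectral norm.

\begin{prp}
\label{non-existence}
Let $A$ and $E$ be sheafy Banach $K$-algebras, $R$ a rational localisation of $A \ho_K E$, and $s$ a cocycle of $\check{C}(R,h)$ for an $h \in R$. Suppose that for each $n$ we are given a $K$-algebra homomorphism $E \to L_n$ to an extension of $K$, a sheafy Banach $L_n$-algebra $D_n$, and a submetric $E$-algebra homomorphism $\psi_n \colon R \to D_n$. If the images $s_n \in D_n$ of $s$ have unbounded norms, then $\Spa A^{\natural} \times_K \Spa E$ does not exist.
\end{prp}

\begin{proof}
Put $Y := \Spa E$, and assume that the fibre product $\Pi$ exists. The projection $A^{\natural} \to K$ gives a section $\sigma \colon Y \to \Pi$. Since $Y$ is quasi-compact, $\sigma(Y)$ is covered by finitely many affinoid open subspaces $\Pi_j = \Spa(G_j,G_j^{+})$. Fix Banach norms on the $G_j$. The projections of $\Pi$ give homomorphisms $A^{\natural} \ho_K E \to G_j$. Let $e_m \in A^{\natural}$ be the idempotent of the $m$-th factor $A$. Then
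\[
  G_{j,m} := e_m G_j \ho_{A \ho_K E} R
\]
is a rational localisation of $G_j$, and hence is sheafy. Let $\gamma_m$ be the maximum over $j$ of the tensor product norm of the image of $s$ in $G_{j,m}$. Choose $n(m)$ with $\n{s_{n(m)}} > m \gamma_m$.

The homomorphisms $E \to L_n$ are submetric, since their targets have multiplicative norms. So $D := c(E;(D_{n(m)})_m)$ is defined, and is sheafy by Proposition \ref{wandering}. The homomorphisms $E \to D$ and
\[
  A^{\natural} \to D, \qquad (a,(a_m)_m) \mapsto (a,(\psi_{n(m)}(a_m))_m)
\]
give a morphism $\tau \colon \Spa D \to \Pi$. The projection $D \to E$ gives $\iota \colon Y \to \Spa D$, and $\tau \circ \iota = \sigma$ by the universality of $\Pi$.

Let $y_m \in Y$ be the point given by $E \to L_{n(m)}$. By quasi-compactness, there is a $y \in Y$ every neighbourhood of which contains $y_m$ for infinitely many $m$. Take $j$ with $\sigma(y) \in \Pi_j$, and a rational neighbourhood $W$ of $\iota(y)$ with $\tau(W) \subset \Pi_j$. By Lemma \ref{approximation}, after removing finitely many $\Spa D_{n(m)}$ from $W$, we may assume that $W$ is defined in the spectrum of a tail $D'$ of $D$ by a rational datum $(f,g)$ in $E$. Let $\gamma$ be the operator norm of $\tau^{*} \colon G_j \to D' \la{f/g}$.

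The rational subset of $Y$ defined by $(f,g)$ contains $y$, and hence contains $y_m$ for infinitely many $m$. For each large such $m$, the projection $D' \to D_{n(m)}$ extends to a submetric homomorphism on $D' \la{f/g}$. We obtain $\chi_m \colon G_j \to D_{n(m)}$ of norm at most $\gamma$. It sends $e_m$ to $1$, and agrees with $\psi_{n(m)}$ on the $m$-th factor $A \ho_K E$. Hence $\chi_m \otimes \psi_{n(m)} \colon G_{j,m} \to D_{n(m)}$ is an $R$-algebra homomorphism of norm at most $\gamma$. It carries the image of $s$ to $s_{n(m)}$. Thus $m \gamma_m < \n{s_{n(m)}} \leq \gamma \gamma_m$ for infinitely many $m$, which is impossible.
\end{proof}

\subsection{Thin Annuli}
\label{Thin Annuli}

The next lemma says that gluing can have an arbitrarily large norm over an arbitrarily thin annulus. With two variables, this is achieved by a reduced algebra with its spectral norm.

\begin{lmm}
\label{annulus}
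Let $F \subset F'$ be extensions of $K$. Let $d \in \{1,2\}$, $\theta > 1$ and $M \geq 1$. For $1 \leq i \leq d$, let $\lambda_i \in F'^{\times}$ and $\alpha_i, \beta_i \in \Gamma_K$ be such that $|\lambda_i|/\alpha_i$ and $\beta_i/|\lambda_i|$ lie in $[\theta^2,\theta^3]$. Let $O$ be the $F$-affinoid algebra of $\{ \alpha_i \leq |T_i| \leq \beta_i \ (1 \leq i \leq d) \}$ with the supremum norm, and put $t_i := T_i/\lambda_i$. Then there are a normed $F$-affinoid algebra $C$ and a submetric $F$-algebra homomorphism $O \to C$ with the following property. Put $D := C \ho_F F'$ if $d = 1$, and $D := (C \ho_F F') \la{t_1}$ if $d = 2$. Then some $\xi \in D$ satisfies
\[
  \n{\xi}_D \geq M, \qquad \n{\xi}_{D \la{t_d}} \leq M^{-1}, \qquad \n{\xi}_{D \la{1/t_d}} \leq M^{-1}.
\]
If $d = 2$, then $C$ is a closed subalgebra of $O \times O$. The algebra $C$ depends on $F'$ and the $\lambda_i$ only through the $|\lambda_i|$.
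\end{lmm}

\begin{proof}
We may rescale $\xi$ by a power of $\varpi$, so it suffices to make the ratio of the first norm to the other two arbitrarily large. Let $N$ be an integer with $|\varpi| \theta^{4N} \geq 1$. Take an integral power $\delta_i$ of $\varpi$ such that $\epsilon_i := \delta_i/\lambda_i^{2N}$ satisfies $|\varpi| < |\epsilon_i| \leq 1$. Let $I \subset O$ be the ideal generated by the $T_i^{2N} - \delta_i$. In $O' := O \ho_F F'$, the ideal $IO'$ is closed and is generated by the elements
\[
  p_i := t_i^N - \epsilon_i t_i^{-N}.
\]
Write $O'_i$ for the algebra of the $i$-th annulus over $F'$. It has the orthogonal basis $(t_i^k)_{k \in \Z}$, and $\theta^{2|k|} \leq \n{t_i^k} \leq \theta^{3|k|}$. Define a linear form $\mu \colon O'_d \to F'$ by $\mu(t_d^{(2j+1)N}) := \epsilon_d^j$ for $j \in \Z$, and by $0$ on the other monomials. Then
\[
  \n{\mu} \leq \sup_{j \in \Z} |\epsilon_d|^j \theta^{-2N|2j+1|} \leq |\varpi|^{-1} \theta^{-2N}, \qquad \mu(p_d O'_d) = 0, \qquad \mu(t_d^N) = 1.
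\]

Suppose $d = 1$. Put $C := O/I$ with the quotient norm, so that $D = O'/(p_1)$. The element $\xi := t_1^N = \epsilon_1 t_1^{-N}$ of $D$ has norm at most $1$ in $D \la{t_1}$ and in $D \la{1/t_1}$. Applying $\mu$, we get $\n{\xi}_D \geq |\varpi| \theta^{2N}$, which tends to $\infty$ with $N$.

\vspace{0.2in}
Suppose $d = 2$. Put $C := \{ (a,b) \in O \times O \mid b - a \in I \}$ with the maximum norm. It is finite over the diagonal copy of $O$. The elements $v_i := (0,p_i)$ of $C \ho_F F'$ have norm at most $\theta^{3N}$, and satisfy $p_2 v_1 = p_1 v_2$. Hence
\[
  \xi := t_1^N t_2^N v_1 = (t_1^{2N} - \epsilon_1) v_2 + \epsilon_2 t_1^N t_2^{-N} v_1.
\]
The first expression gives $\n{\xi}_{D \la{t_2}} \leq \theta^{3N}$, and the second gives $\n{\xi}_{D \la{1/t_2}} \leq \theta^{3N}$.

For $(a,b) \in C \ho_F F'$, we have $b - a \in p_1 O' + p_2 O'$. So $(\mathrm{id} \otimes \mu)(b - a) = p_1 q$ for a unique $q \in O'_1$. Let $\nu(a,b) \in F'$ be the value of $q$ at $t_1 = 1$. The norm of $O'_1$ is the maximum of the two multiplicative Gauss norms at the ends of the annulus, and both are at least $|\varpi| \theta^{2N}$ on $p_1$. Therefore $\n{q} \leq |\varpi|^{-1} \theta^{-2N} \n{p_1 q}$, and $\n{\nu} \leq |\varpi|^{-2} \theta^{-4N}$. Since $\nu(t_1 c) = \nu(c)$ for all $c$, the form $\sum_k c_k S^k \mapsto \sum_k \nu(c_k)$ vanishes on the ideal $(S - t_1)$. It thus extends $\nu$ to $D$ with the same bound. We have $\nu(\xi) = 1$, and so $\n{\xi}_D \geq |\varpi|^2 \theta^{4N}$. The ratio is at least $|\varpi|^2 \theta^N$, which tends to $\infty$.
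\end{proof}

We now place such annuli so that each inequality defined over $K$ cuts only finitely many of them, while one inequality defined over a larger ring cuts all of them. A {\it box} is a product of open intervals. For $\rho \in (0,\infty)^d$ and $j \in \Z^d$, we put $\rho^j := \prod_i \rho_i^{j_i}$.

\begin{thm}
\label{construction}
Let $E$ be a sheafy Banach $K$-algebra, $z$ a finite, possibly empty, tuple of variables, $d \in \{1,2\}$, $\lambda_1,\ldots,\lambda_d \in E[z]$, and $r_0 > 0$. Suppose that for each $n$ we are given a finite extension $K_n/K$, a value $a_n$ of $z$ with coordinates in $O_{K_n}$, an extension $L_n/K$ which is a direct factor of the Banach algebra $K_n \otimes_K E$, and a box $\Omega_n \subset [r_0,1]^d$ containing the point $\rho_n := (|\lambda_i(a_n)|_{L_n})_i$. Assume the following:
\begin{itemize}
\item[(a)] For every $P \in K[z]$, the sequence $|P(a_n)|$ is eventually constant.
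\item[(b)] For every $j \in \Z^d \setminus \{0\}$ and $\gamma \in \Gamma_K$, only finitely many $\Omega_n$ meet $\{ \rho \mid \rho^j = \gamma \}$.
\end{itemize}
Then there is an affinoid adic space $X$ over $K$ such that $X \times_K \Spa E$ does not exist. If $d = 2$, then $X$ is stably uniform.
\end{thm}

\begin{proof}
Let $\kappa_n \geq 1$ bound the norm of the inclusion $L_n \to K_n \otimes_K E$ of the direct factor. Choose $\theta_n > 1$ with $\prod_i [\theta_n^{-3} \rho_{n,i}, \theta_n^3 \rho_{n,i}] \subset \Omega_n$. Since $\Gamma_K$ is dense, we can choose radii and apply Lemma \ref{annulus} to $K_n \subset L_n$, $\theta_n$, $M = n \kappa_n$ and the $\lambda_i(a_n)$. We obtain $O_n \to C_n$ and $\xi_n \in D_n$. Put $B := K \la{z,T_1,\ldots,T_d}$, and map it submetrically to $O_n$ by $z \mapsto a_n$.

We verify that $(C_n)$ is wandering over $B$. Each $x \in \M(O_n)$ has $\rho(x) := (|T_i(x)|)_i \in \Omega_n$. Consider finitely many polynomials $\sum_j P_j(z) T^j \in K[z,T]$. By (a), for large $n$ the absolute values at $x$ of their non-zero terms belong to a finite list of functions $\gamma \rho(x)^j$ with $\gamma \in \Gamma_K$, and the list is independent of $n$. By (b) and the connectedness of $\Omega_n$, for large $n$ any two distinct functions in the list are strictly ordered on all of $\Omega_n$. So the absolute value of each polynomial on $\M(O_n)$ is either $0$ or a single function in the list. Any inequality between these absolute values therefore holds everywhere or nowhere, as required. By Proposition \ref{wandering}, $A := c(B;C_n)$ is sheafy, and is stably uniform if $d = 2$. Put $X := \Spa A^{\natural}$.

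Take $c \in K^{\times}$ with $|c| \leq r_0$. Put $R_0 := (A \ho_K E) \la{c/\lambda_1} \cdots \la{c/\lambda_d}$ and $\varphi_i := T_i/\lambda_i \in R_0$. Put $R := R_0$ if $d = 1$, and $R := R_0 \la{\varphi_1}$ if $d = 2$. Put $h := \varphi_d$. The algebra $C'_n := C_n \ho_{K_n} L_n$ is a direct factor of $C_n \ho_K E$, and hence of $A \ho_K E$. The projection onto it is submetric. Since $|c/\lambda_i(a_n)| \leq 1$, it extends submetrically to $R_0$, sending $\varphi_i$ to $t_i$. So it induces a submetric $E$-algebra homomorphism $\psi_n \colon R \to D_n$. The algebra $D_n$ is $L_n$-affinoid, and hence sheafy.

The inclusion of the factor gives an $A \ho_K E$-linear map $\iota_n \colon C'_n \to R_0$ of norm at most $\kappa_n$. As $\lambda_i$ is a unit of $R_0$, we have $\iota_n(t_i v) = \varphi_i \iota_n(v)$. Applying $\iota_n$ to the coefficients of power series, we obtain compatible maps $D_n \to R$ and $D_n \la{t_d^{\pm 1}} \to R \la{h^{\pm 1}}$ of norm at most $\kappa_n$. Thus $\iota_n(\xi_n) \in R$ has norm at most $1/n$ in both $R \la{h}$ and $R \la{1/h}$. The series $\sum_n \iota_n(\xi_n)$ converges in both algebras, and the two sums form a cocycle $s$. The composite $\psi_m \circ \iota_n$ is the identity for $m = n$ and is $0$ otherwise. So the image of $s$ in $D_n$ is $\xi_n$, whose norm is at least $n$. The assertion follows from Proposition \ref{non-existence}.
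\end{proof}

\section{Base Change of Adic Spaces}

We prove in \S \ref{Negative Facts} that condition (D) is necessary for the existence of all base changes. We prove in \S \ref{Affirmative Facts} that subdivisorial extensions preserve the sheaf condition, and obtain the answer to Question \ref{question 1}.

\subsection{Negative Facts}
\label{Negative Facts}

\begin{prp}
\label{types}
Let $L/K$ be an extension such that $\Gamma_L \neq \Gamma_K$, or such that $L$ contains an element of type $4$ over $K$. Then there is an affinoid adic space $X$ over $K$ such that $X_L$ does not exist.
\end{prp}

\begin{proof}
We apply Theorem \ref{construction} with $E = L$ and $d = 1$. In the first case, take $\lambda_1 \in L^{\times}$ with $|\lambda_1| < 1$ and $|\lambda_1| \notin \Gamma_K$. Let $z$ be empty, $K_n := K$ and $L_n := L$, and let $\Omega_n$ be intervals shrinking to $|\lambda_1|$. Then (a) and (b) hold.

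In the second case, let $l$ be of type $4$, rescaled so that $|l| < 1$. Put $r := \inf_{a \in \overline{K}} |l - a|$. The separable closure is dense in $\overline{K}$, so there are $a_n$ separable over $K$ such that $\rho_n := |l - a_n| \leq |l|$ tends to $r$. We have $|a_n| < 1$ and $r < \rho_n < 1$. Put $\lambda_1 := z - l$, $K_n := K(a_n)$ and $L_n := L(a_n)$. Choose intervals $\Omega_n \subset (r,1)$ containing $\rho_n$ with $\sup \Omega_n \to r$. Each real number lies in only finitely many of them, which gives (b). For $b \in \overline{K}$, we have $|l - b| > r$, and hence $|a_n - b| = |l - b|$ for large $n$. Factorising $P$ over $\overline{K}$, we get (a).
\end{proof}

\begin{lmm}
\label{fibre}
Let $L'$ be the Gauss extension of $L$ in $u = (u_1,\ldots,u_m)$. For every adic space $Z$ over $\Spa L \la{u}$, the fibre product of $Z$ and $\Spa L'$ over $\Spa L \la{u}$ exists.
\end{lmm}

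\begin{proof}
It suffices to show that $R' := R \ho_{L \la{u}} L'$ is sheafy for every sheafy Banach $L \la{u}$-algebra $R$. Let $\Sigma \subset O_L[u]$ be the set of polynomials of Gauss norm $1$. The ring $O_{L'}$ is the completion of $\Sigma^{-1} O_L[u]$, so $L'$ is a flat Banach $L \la{u}$-module by Lemma \ref{flat lattice}. The image of $\Sigma^{-1} R$ is dense in $R'$. Elements of $\Sigma$ have absolute value $1$ everywhere on $\Spa R'$, so they can be dropped from the inequalities defining a rational subset. By Lemma \ref{approximation}, every Laurent complex of $R'$ is therefore obtained from one of $R$ by $\ho_{L \la{u}} L'$, and is exact.
\end{proof}

\begin{thm}
\label{necessity}
If $L/K$ does not satisfy {\rm (D)}, then there is an affinoid adic space $X$ over $K$ such that $X_L$ does not exist.
\end{thm}

\begin{proof}
Take $l_1,\ldots,l_m$ and $K' \subset L'$ as in Lemma \ref{dichotomy}, and put $z_i := l_i + u_i \in K'$. By Proposition \ref{types}, there is an affinoid adic space $X$ over $K'$ such that $X \times_{K'} \Spa L'$ does not exist. Regard $X$ as a space over $K$, and assume that $X_L$ exists. On $X_L$ we have the functions $z_i - l_i$, where $z_i$ comes from $X$ and $l_i$ from $L$. Let $Z \subset X_L$ be the open subspace where they have absolute value at most $1$, and map it to $\Spa L \la{u}$ by $u_i \mapsto z_i - l_i$. Let $Z'$ be the fibre product given by Lemma \ref{fibre}.

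A morphism $W \to Z'$ is a pair of morphisms $W \to X$ and $W \to \Spa L'$ whose two induced homomorphisms $K' \to \mathscr{O}_W(W)$ agree on $K$ and on the $z_i$. Since $K(z_1,\ldots,z_m)$ is dense in $K'$, this means that the two homomorphisms coincide. Thus $Z' = X \times_{K'} \Spa L'$, a contradiction.
\end{proof}

\subsection{Affirmative Facts}
\label{Affirmative Facts}

We use the flattening theorem in the following form (\cite{RG} Premi\`ere partie, Th\'eor\`eme 5.2.2; \cite{Sta} Tag 081R). Let $S$ be an affine scheme, $U \subset S$ a quasi-compact open subscheme, and $G$ an affine $S$-scheme of finite type which is flat and of finite presentation over $U$. Then there is a blow-up $S' \to S$ along a finitely generated ideal which is the unit ideal on $U$, such that the strict transform of $G$ is flat over $S'$.

We call $L/K$ {\it elementary} if it is finite or is a Gauss extension in finitely many variables. In this subsection we put $B := K \la{x} = K \la{x_1,\ldots,x_m}$.

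\begin{lmm}
\label{flattening}
Let $L/K$ be elementary, and $N$ a rational localisation of $L \la{x}$. There is a finite rational covering $(V_j)_j$ of $\Spa B$ such that, for every non-empty set $J$ of indices, $B_J \ho_B N$ is a flat Banach module over the ring $B_J$ of $\bigcap_{j \in J} V_j$.
\end{lmm}

\begin{proof}
If $L/K$ is finite, let $\Lambda_0 = \Lambda \subset L$ be a finite free $O_K$-subalgebra spanning $L$. One is obtained from a basis containing $1$ by multiplying the other members by a high power of $\varpi$. If $L$ is the Gauss extension in $u$, let $\Lambda_0 := O_K[u]$, and let $\Lambda$ be its localisation at the polynomials of Gauss norm $1$. In both cases $L = \widehat{\Lambda}[1/\varpi]$. By Lemma \ref{approximation}, after multiplying by a power of $\varpi$ and dropping denominators of absolute value $1$, we can write $N = L \la{x} \la{f/g}$ with a rational datum in $\Lambda_0[x]$.

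Put $G := \Lambda_0[x,f/g] \subset \Lambda_0[1/\varpi][x,1/g]$. It is of finite type over $O_K[x]$. As $f_1$ is a power of $\varpi$, we have $G[1/\varpi] = \Lambda_0[1/\varpi][x,1/g]$, which is flat and finitely presented over $K[x]$. So $G$ is flattened by the blow-up of an ideal $(b_0,\ldots,b_s) \subset O_K[x]$ containing a power of $\varpi$. Put $V_j := \{ |b_0|, \ldots, |b_s| \leq |b_j| \}$.

The intersection of the charts indexed by $J$ has the ring $B_{J,0} := O_K[x][b_k/b_j \mid 0 \leq k \leq s, \ j \in J]$, and $B_J = \widehat{B}_{J,0}[1/\varpi]$. The ring $G_J$ of the strict transform over it is flat over $B_{J,0}$. Since $b_j$ divides a power of $\varpi$ in $B_{J,0}$ for $j \in J$, it is the quotient of $B_{J,0} \otimes_{O_K[x]} G$ by the $\varpi$-power torsion. Hence $\Lambda \otimes_{\Lambda_0} G_J$ is flat over $B_{J,0}$, and is the subring $\Lambda[x,f/g,b_k/b_j]$ of $\Lambda[1/\varpi][x,1/g,1/b_j \ (j \in J)]$. Completing this subring and inverting $\varpi$ gives the rational localisation $B_J \ho_B N$ of $L \la{x}$. We conclude by Lemma \ref{flat lattice}.
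\end{proof}

For Banach $B$-modules $M$ and $N$, let $\Kos(M,N)$ be the Koszul complex of the operators $x_i \otimes 1 - 1 \otimes x_i$ on $M \ho_K N$, placed in degrees $[-m,0]$. It is exact in each variable by Lemma \ref{flat lattice}. The quotient of $M \ho_K N$ by the closure of the image of the last differential is $M \ho_B N$. We say that $M$ and $N$ are {\it transversal} if $\Kos(M,N) \to M \ho_B N$ is a quasi-isomorphism.

\begin{lmm}
\label{transversal}
Let $L/K$ be elementary. Every sheafy Banach $B$-algebra $A$ is transversal to every rational localisation $N$ of $L \la{x}$.
\end{lmm}

\begin{proof}
Take the covering in Lemma \ref{flattening}. The algebra $B_J \ho_K N$ is a rational localisation of the Tate algebra $L \la{x,x'}$. So it is flat over $L \la{x,x'}$ in the algebraic sense, and its ideals are closed. As $(x_i - x'_i)_i$ is a regular sequence in $L \la{x,x'}$, the complex $\Kos(B_J,N) \to B_J \ho_B N \to 0$ is exact. Its terms are flat Banach $B_J$-modules, the last one by Lemma \ref{flattening} and the others by Lemma \ref{flat lattice} for $N$ over $K$. By Lemma \ref{flat complex}, it remains exact after applying $A_J \ho_{B_J} (\cdot)$, where $A_J := A \ho_B B_J$. This means that $A_J$ and $N$ are transversal.

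By Proposition \ref{criterion}, the alternating \v{C}ech complex $A^{\bullet}$ formed by the $A_J$ is a finite resolution of $A$. We obtain quasi-isomorphisms
\[
  \Kos(A,N) \to \operatorname{Tot} \Kos(A^{\bullet},N) \to A^{\bullet} \ho_B N.
\]
The first complex lies in degrees $\leq 0$, and the last in degrees $\geq 0$. Hence $\Kos(A,N)$ is exact in negative degrees. Moreover, the image of its last differential is the kernel of the bounded map $A \ho_K N \to A^0 \ho_B N$, and so is closed.
\end{proof}

\begin{thm}
\label{sufficiency}
If $L/K$ is subdivisorial, then $A_L$ is sheafy for every sheafy Banach $K$-algebra $A$.
\end{thm}

\begin{proof}
Suppose first that $L/K$ is elementary. By Lemma \ref{approximation}, a Laurent complex of $A_L$ is defined by finitely many elements of $A \otimes_K L$. These lie in the image of $L[x]$ for a suitable $m$ and a suitable homomorphism $B \to A$. So the complex is $A \ho_B \check{C}(N,h)$ for a Laurent complex $\check{C}(N,h)$ of $L \la{x}$, which is exact by Tate's theorem. Applying $\Kos(A,\cdot)$ to $\check{C}(N,h)$ gives a short exact sequence of complexes. By Lemma \ref{transversal}, its long exact sequence of cohomology is $A \ho_B \check{C}(N,h)$. Thus $A_L$ is sheafy.

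Suppose next that $L$ is the completion of a divisorial $\Omega$. Since $A \otimes_K \Omega$ is dense in $A_L$, a Laurent complex of $A_L$ is obtained by $\ho_{\widehat{F}} L$ from one of $A_{\widehat{F}}$, where $\widehat{F}$ is the closure of some $F \subset \Omega$ finitely generated over $K$. Lift a transcendence basis of $\widetilde{F}/\widetilde{K}$ to a tuple $u$ in $F$. The valuation on $K(u)$ is the Gauss valuation, and $F/K(u)$ is finite because $F$ is divisorial. Hence $\widehat{F}$ is a finite extension of a Gauss extension, and $A_{\widehat{F}}$ is sheafy by the first case. The given complex is exact by Lemma \ref{flat lattice}.

In general, embed $L$ in a field $L''$ as in the second case. Let $0 \to C^0 \to C^1 \to C^2 \to 0$ be a Laurent complex of $A_L$. It becomes exact after $\ho_L L''$. Every Banach $L$-vector space embeds isometrically in its base change. Therefore $C^0 \to C^1$ is injective with closed image, and then the surjection $C^1/C^0 \to C^2$ is injective.
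\end{proof}

We arrive at the main result.

\begin{thm}
\label{main}
For an extension $L/K$, the following are equivalent:
\begin{itemize}
\item[(i)] The base change $X_L$ exists for every adic space $X$ over $K$.
\item[(ii)] The algebra $A \ho_K L$ is sheafy for every sheafy Banach $K$-algebra $A$.
\item[(iii)] The extension $L/K$ is subdivisorial.
\item[(iv)] The extension $L/K$ satisfies {\rm (D)}.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{necessity} shows that (i) implies (iv). Lemma \ref{dichotomy} shows that (iv) implies (iii), and Theorem \ref{sufficiency} shows that (iii) implies (ii). Finally, (ii) implies (i) by gluing, as recalled in \S \ref{Rational Localisations}.
\end{proof}

\begin{crl}
If $L$ is contained in the completed algebraic closure of a Gauss extension of $K$, then $X_L$ exists for every adic space $X$ over $K$. In particular, every adic space over $\Q_p$ has a base change to $\Cp$.
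\end{crl}

\begin{proof}
A finitely generated subextension of the algebraic closure of $K(u_i \mid i \in I)$ lies in a finite extension of the field generated by finitely many $u_i$. So this algebraic closure is divisorial.
\end{proof}

\section{Stably Uniform Adic Spaces}

We now use the case $d = 2$ of Theorem \ref{construction} to answer Question \ref{question 2}. We treat base change in \S \ref{Base Change} and products in \S \ref{Products}. Both use the points and boxes
\begin{equation}
\label{boxes}
\begin{split}
  \rho_n & := \left( |\varpi|^{2 - 1/n}, |\varpi|^{2 - 1/n^2} \right), \\
  \Omega_n & := \left\{ (|\varpi|^{2 - s_1}, |\varpi|^{2 - s_2}) \ \middle|\ |s_1 - n^{-1}| < n^{-3}, \ |s_2 - n^{-2}| < n^{-3} \right\} \subset [|\varpi|^2,1]^2.
\end{split}
\end{equation}
On $\Omega_n$, a non-constant affine function $c + j_1 s_1 + j_2 s_2$ equals $c + j_1 n^{-1} + j_2 n^{-2} + O(n^{-3})$, and so has no zero for large $n$. Hence these boxes satisfy condition (b) of Theorem \ref{construction} for every real $\gamma > 0$.

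\subsection{Base Change}
\label{Base Change}

\begin{thm}
\label{uniform base change}
\begin{itemize}
\item[(i)] If $\dim_{\Q} \Gamma_L/\Gamma_K \geq 2$, then there is a stably uniform affinoid adic space $X$ over $K$ such that $X_L$ does not exist.
\item[(ii)] Suppose that $K$ has a countable dense subset, as $\Q_p$ and $\Cp$ do. Then there is a stably uniform affinoid adic space $X$ over $K$ such that $X_L$ exists for no spherically complete algebraically closed extension $L/K$.
\end{itemize}
\end{thm}

\begin{proof}
For (i), take $\lambda_1, \lambda_2 \in L^{\times}$ whose absolute values are less than $1$ and linearly independent in $\Gamma_L/\Gamma_K$. Apply Theorem \ref{construction} with $E = L_n = L$, $K_n = K$, empty $z$, and boxes shrinking to $(|\lambda_1|,|\lambda_2|)$.

\vspace{0.2in}
For (ii), we use (\ref{boxes}). Let $P_1, P_2, \ldots$ be non-zero polynomials which are dense in $K[z_1,z_2]$ for the Gauss norm. We choose points $a_n \in \overline{K}^2$ with separable coordinates, starting from $a_1 := 0$. Let $\Delta_n \subset \overline{K}^2$ be the closed polydisc with centre $a_n$ and polyradius $\rho_n$. Let $a_{n+1} \in \Delta_n$ be a point with separable coordinates at which $P_n \cdot (z_1 - a_{n,1})(z_2 - a_{n,2})$ attains its supremum on $\Delta_n$. Each of the three factors then attains its own supremum there. Both radii decrease strictly, so $\Delta_{n+1}$ lies in the residue class of $a_{n+1}$ in $\Delta_n$. It follows that $|P_n|$ is constant on $\Delta_{n+1}$.

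Let $P \in K[z_1,z_2]$ be non-zero. Its coefficients of top degree are invariant under translation, and all radii exceed $|\varpi|^2$. So there is an $\eta > 0$ with $\sup_{\Delta_n} |P| \geq \eta$ for all $n$. Take $k$ such that $P - P_k$ has Gauss norm less than $\eta$. The constant value of $|P_k|$ on $\Delta_{k+1}$ is then at least $\eta$, and $|P| = |P_k|$ there. As $a_n \in \Delta_{k+1}$ for $n > k$, condition (a) holds.

Let $L$ be spherically complete and algebraically closed, and embed $\overline{K}$ in it. For $i = 1,2$, there is an $l_i \in L$ with $|l_i - a_{n,i}| \leq \rho_{n,i}$ for all $n$. Equality holds, because $|a_{n+1,i} - a_{n,i}| = \rho_{n,i} > \rho_{n+1,i}$. Theorem \ref{construction} applies with $E = L_n = L$, $K_n = K(a_n)$ and $\lambda_i = z_i - l_i$. The space $X$ in its proof depends only on $K_n$, $a_n$, $\rho_n$, $\Omega_n$ and $\kappa_n$. For $\kappa_n$ we can take the norm of the idempotent of the factor $L_n$. This idempotent lies in $K_n \otimes_K \overline{K}$, so $X$ is independent of $L$.
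\end{proof}

\begin{crl}
There is a stably uniform Banach $\Cp$-algebra whose base change to the spherical completion of $\Cp$ is not sheafy, and hence is not stably uniform.
\end{crl}

\subsection{Products}
\label{Products}

We say that a Banach $K$-algebra $A$ is {\it geometrically stably uniform} if $A_L$ is stably uniform for every extension $L/K$. All base changes of $\Spa A$ then exist by Theorem \ref{stably uniform}. Even this condition does not ensure products.

\begin{thm}
\label{product}
Over every $K$, there is a geometrically stably uniform Banach $K$-algebra whose adic spectrum $X$ is such that $X \times_K X$ does not exist.
\end{thm}

\begin{proof}
We use (\ref{boxes}), and let $n$ run through the positive integers invertible in $\widetilde{K}$. Put $F_n := K[\pi]/(\pi^{n^2} - \varpi)$, with the norm $\n{\sum_{0 \leq k < n^2} c_k \pi^k} := \max_k |c_k| |\varpi|^{k/n^2}$. For every $L/K$, the algebra $(F_n)_L$ is a finite product of fields. Its norm is the spectral norm, by Fourier inversion over the $n^2$-th roots of unity and $|n| = 1$. Map $K \la{w_1,w_2}$ to $F_n$ by $w_1 \mapsto \pi^{2n^2 - n}$ and $w_2 \mapsto \pi^{2n^2 - 1}$, and put $E := c(K \la{w_1,w_2};F_n)$.

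We have $E_L = c(L \la{w_1,w_2};(F_n)_L)$, and $(|w_1|,|w_2|) = \rho_n \in \Omega_n$ at every point of $\M((F_n)_L)$. Condition (b) holds for all $\gamma \in \Gamma_L$. So the comparison of monomials in the proof of Theorem \ref{construction} shows that the sequence $((F_n)_L)$ is wandering. By Proposition \ref{wandering}, $E$ is geometrically stably uniform.

Apply Theorem \ref{construction} to $E$ with empty $z$, $\lambda_i = w_i$, $K_n = K$, and a field factor $L_n$ of $F_n$. We obtain $A = c(K \la{T_1,T_2};C_n)$ such that $\Spa A^{\natural} \times_K \Spa E$ does not exist. For every $L/K$, the algebra $(C_n)_L$ is an affinoid algebra embedded isometrically in $(O_n)_L \times (O_n)_L$, so it is reduced and its norm is power-multiplicative. The sequence $((C_n)_L)$ is wandering over $L \la{T_1,T_2}$, again by (b) for $\Gamma_L$. Hence $A$ and $A^{\natural}$ are geometrically stably uniform.

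Put $X := \Spa(A^{\natural} \times E)$. If $X \times_K X$ existed, then one of its open subspaces would be $\Spa A^{\natural} \times_K \Spa E$. Therefore it does not exist.
\end{proof}

\end{document}
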